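\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large \textbf{Proposal for a Symmetry behind the $\mu\nu$SSM}}
\end{center}

\vspace{0.5cm}

\begin{abstract}
In the $\mu\nu$SSM three right-handed neutrino superfields generate both the
$\mu$ term and the neutrino masses. However, the form of the superpotential and
the smallness of the neutrino Yukawa couplings are inputs, and the $Z_3$
symmetry of the model produces domain walls. We propose to derive the model from
a symmetry $Z_5^R\times Z_3^L\times Z_3^B$, with Green--Schwarz cancellation of
the mixed gauge anomalies, broken by the hidden-sector condensate that fixes the
gravitino mass $m$. No field is added to the observable sector, and the proton is
stable. We show that linear and bilinear terms, including those induced by
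loops, are suppressed by $m/M$, with $M$ the Planck mass, and that this is still
enough to make the walls collapse. Among family-independent symmetries with
minimal breaking, only an $R$ symmetry of order five achieves this with universal
anomalies. In addition, lepton number violation is of order
$(m/M)^{1/3}\sim 10^{-5}$. The scale of neutrino masses, $v^2/(mM^2)^{1/3}$, is
then an output, and agrees with experiment for coefficients of about $0.2$.
\end{abstract}

\newpage

Oscillation experiments require neutrino masses \cite{experiments}, and
low-energy supersymmetry requires a Higgsino mass of the order of the soft terms
\cite{mupb}. The ``$\mu$ from $\nu$'' Supersymmetric Standard Model
($\mu\nu$SSM) of L\'opez-Fogliani and Mu\~noz \cite{munu} obtains both from three
gauge-singlet superfields $\hat\nu^c_i$, with the superpotential
\begin{align}\label{W}
W={}& Y_u^{ij}\,\hat H_2\hat Q_i\hat u^c_j+Y_d^{ij}\,\hat H_1\hat Q_i\hat d^c_j
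+Y_e^{ij}\,\hat H_1\hat L_i\hat e^c_j+Y_\nu^{ij}\,\hat H_2\hat L_i\hat\nu^c_j
\nonumber\\
&-\lambda^i\,\hat\nu^c_i\hat H_1\hat H_2
+\frac13\,\kappa^{ijk}\,\hat\nu^c_i\hat\nu^c_j\hat\nu^c_k\,,
\end{align}
where the $SU(2)$ indices are contracted as in ref.~\cite{munu}. The vacuum
expectation values (VEVs) $\nu^c_i$ of the right-handed sneutrinos give
$\mu=\lambda^i\nu^c_i$ and a see-saw at the electroweak scale. The model is known
to reproduce Higgs and neutrino data \cite{vacua,fits,review}, but it leaves three
questions open. First, linear and bilinear terms are excluded by a $Z_3$ symmetry
that rotates all the superfields by $e^{2\pi i/3}$. This produces domain walls,
and the dimension-five operators able to remove them generate huge singlet
tadpoles \cite{ASW,BPR}. Second, the operators responsible for proton decay are
simply omitted. Third, $Y_\nu\sim10^{-6}$ is chosen to fit the data. The soft
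masses mixing $H_1$ with $\tilde L_i$ must be equally small \cite{BGNN}, although
(\ref{W}) gives these fields the same quantum numbers.

The most complete answer so far is to gauge an extra $U(1)$ \cite{U1}. This
settles the first two questions, but it forbids the couplings $\kappa^{ijk}$ and
needs a $Z'$ and exotic quarks at the TeV scale. The exotic quarks can be avoided
if some ordinary quark masses are radiative \cite{Lozano}. In both cases $Y_\nu$
remains an input. Another route, borrowed from the Next-to-Minimal Supersymmetric
Standard Model (NMSSM), is an $R$ symmetry \cite{nowall}. Lee et al.\ \cite{Lee}
found that the anomaly-free choices commuting with $SU(5)$ are $Z_4^R$ and
$Z_8^R$. As we will recall below, once supersymmetry is broken these bring back a
bare $\mu$ term or a linear term at the TeV scale, so that (\ref{W}) is not
recovered. A $Z_5^R$ has been used in a different singlet model, but with charges
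that forbid the cubic term \cite{nMSSM}, and the scan of ref.~\cite{Chemtob}
reported no suitable $R$ symmetry for the NMSSM with lepton number violation.

Here we will show that the three questions can be answered together, with the
observable fields and gauge group of the original model. We will also show that
the $R$ symmetry involved is, in a precise sense, the only possible one.

The symmetry that we propose is $G=Z_5^R\times Z_3^L\times Z_3^B$, with the
family-independent charges
\begin{equation}\label{charges}
\begin{array}{c|cccccccc|c}
 &\hat Q&\hat u^c&\hat d^c&\hat L&\hat e^c&\hat H_1&\hat H_2&\hat\nu^c&
 \chi,\ \Psi,\ \tilde\Psi\\ \hline
Z_5^R&1&2&2&0&3&4&4&4&4\\
Z_3^L&0&0&0&1&2&0&0&0&2\\
Z_3^B&0&1&2&1&1&1&2&0&0
\end{array}
\end{equation}
Under $Z_5^R$ the coordinate $\theta$ has charge 1 and $W$ has charge 2. The other
two factors are the lepton and baryon trialities of Ib\'a\~nez and Ross
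\cite{IR}, with no lepton number assigned to $\hat\nu^c$. On quarks, leptons and
Higgses, our $Z_5^R$ differs only by hypercharge and $B-L$ rotations from one of
the many symmetries listed in ref.~\cite{DHL}. Note that the $Z_3$ of (\ref{W}) is
not contained in $G$. It will be accidental.

The last column of (\ref{charges}) is a hidden sector, consisting of a singlet
$\chi$ and three flavours $\Psi_f$, $\tilde\Psi^f$ of an $SU(7)$ gauge group. Its
renormalizable superpotential,
$y\,\chi\Psi_f\tilde\Psi^f+h\chi^3/3$, is of the type studied in
refs.~\cite{Yanagida,DK}. Integrating out the flavours, gaugino condensation gives
\begin{equation}
W_{\rm hid}=7\left(y^3\chi^3\Lambda_h^{18}\right)^{1/7}+\frac h3\,\chi^3\,,
\end{equation}
with $\Lambda_h$ the dynamical scale. The stationary points have
$\chi^{18}=-(3/h)^7y^3\Lambda_h^{18}$ and $W_{\rm hid}=-2h\chi^3$. For $y$ and $h$ of
order one, all the hidden masses and condensates are then set by
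$\Lambda\equiv|\langle\chi\rangle|$.

Let us check the anomalies. For a transformation under which the left-handed
fermions have charges $r$, we define $a_3$, $a_2$ and $a_h$ as
$\sum 2\,T_{\rm rep}\,r$ for $SU(3)$, $SU(2)$ and $SU(7)$, where $T_{\rm rep}$ is
the Dynkin index, and $a_Y=\sum(6Y)^2r$. A single Green--Schwarz axion \cite{GS},
with the standard normalization $k_Y=5/3$, cancels them if
\begin{equation}\label{GS}
a_3\equiv a_2\equiv a_h\equiv\rho\,,\qquad a_Y\equiv30\rho\,,
\end{equation}
modulo the order of the transformation. For $Z_5^R$ the gauginos have charge 1, and
the other fermions one unit less than in (\ref{charges}). Thus
\begin{align}
a_3&=6+3\,(0+1+1)=12\,, &
a_2&=4+3\,(0-1)+3+3=7\,,\nonumber\\
a_h&=14+6\cdot3=32\,, &
a_Y&=3\,(0+48+12-18+72)+108=450\,,
\end{align}
and (\ref{GS}) holds with $\rho=2$. For $Z_3^L$ and $Z_3^B$ one finds
$(a_3,a_2,a_h,a_Y)=(0,3,12,270)$ and $(9,6,0,432)$, so that $\rho=0$. As is
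customary \cite{Lee,DHL}, we do not impose the gravitational and non-linear
conditions, which depend on the complete spectrum of neutral fields.

We work in gravity mediation, with the following assumptions. Every term allowed
by $G$ appears in $W$, in the K\"ahler potential $K$ and in the gauge kinetic
functions, with a generic coefficient of order one or less in units of the reduced
Planck mass $M$. These coefficients depend on stabilized moduli, whose $F$ terms,
of order $mM$, break supersymmetry. The moduli are neutral under $G$, apart from
the shift of the Green--Schwarz axion, which enters through
$\Lambda_h^{18}\sim\chi^{18}$. (See refs.~\cite{DK,Lee} for different views on how
typical this neutrality is.) Finally, the value $|\langle W\rangle|\sim mM^2$ needed to
cancel the cosmological constant is supplied by $W_{\rm hid}$. The last condition
fixes the only small parameter of the construction,
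\begin{equation}\label{eps}
\varepsilon\equiv\frac{\Lambda}{M}\sim\left(\frac mM\right)^{1/3}
\simeq 7\times10^{-6}\left(\frac{m}{1\ {\rm TeV}}\right)^{1/3}.
\end{equation}

Our main result is the following. \emph{Up to corrections of relative order
$\varepsilon^3\sim m/M$, the low-energy theory is the softly broken $\mu\nu$SSM.
The couplings $Y_{u,d,e}$, $\lambda$ and $\kappa$ are unsuppressed, while lepton
number violation is of order $\varepsilon$ and arises from}
\begin{align}\label{LV}
W&\supset\frac{\chi}{M}\left(c_\nu^{ij}\,\hat H_2\hat L_i\hat\nu^c_j
+c_e^{ijk}\,\hat L_i\hat L_j\hat e^c_k+c_d^{ijk}\,\hat L_i\hat Q_j\hat d^c_k\right),
\nonumber\\
K&\supset\frac{\chi}{M}\,c_H^i\,\hat H_1^\dagger\hat L_i+{\rm H.c.}
\end{align}
\emph{The proton is stable, and the $Z_3$ is violated precisely at order
$\varepsilon^3$.} In particular $Y_\nu=\varepsilon c_\nu$, and the soft
$H_1$--$\tilde L_i$ mixing is of order $\varepsilon m^2$. The terms with $c_e$ and
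$c_d$ are the ones already included in the general form of the model
\cite{review}. The idea of obtaining $R$-parity violation from the breaking of an
$R$ symmetry in a hidden sector is due to refs.~\cite{NP}.

Proton stability is immediate. Since the $Z_3^B$ charge is $B-2Y$ modulo 3 and
the hidden fields do not carry it, baryon number can only change by multiples of
three \cite{IR}. This needs at least nine quark superfields, and from now on we
can restrict ourselves to terms with $B=0$.

To prove the rest, let us assign weight 0 to $\hat L$, weight 2 to $\hat e^c$ and
weight 1 to the other superfields in (\ref{charges}), with opposite weights for the
conjugates. A factor $W^\alpha W_\alpha$ is counted as three hidden fields. Consider a
term with net numbers (chiral minus antichiral) $N$ of observable and $a$ of hidden
superfields, and with lepton number $\ell$ carried by $\hat L$ and $\hat e^c$. Its
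total weight is $T=N-\ell+a$, and its $Z_5^R$ charge is $4T$. Defining $\tau=T$ for
a term in $K$ and $\tau=T-3$ for a term in $W$, invariance under $G$ means
\begin{equation}\label{rule}
\tau\equiv0\ \ ({\rm mod}\ 5)\,,\qquad a\equiv\ell\ \ ({\rm mod}\ 3)\,.
\end{equation}
For a given observable operator this fixes $a$ modulo 15, with $a\geq0$ in $W$.
Replacing the hidden fields by their condensates, the largest coefficients are
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{operator}&\text{in}&a&\text{coefficient}\\ \hline
\hat\nu^c&W&12&M^2\varepsilon^{12}\sim m^2\varepsilon^6\\
\hat\nu^c&K&-6&M\varepsilon^6\sim m\,\varepsilon^3\\
\hat H_1\hat H_2\,,\ \hat\nu^c\hat\nu^c&W&6&M\varepsilon^6\sim m\,\varepsilon^3\\
\hat H_1\hat H_2\,,\ \hat\nu^c\hat\nu^c&K&3&\varepsilon^3\\
\hat H_2\hat L&W&7&M\varepsilon^7\sim m\,\varepsilon^4\\
\hat H_2\hat L&K&4&\varepsilon^4\\
\text{cubic terms with }\ell=0&W&0&1\\
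\text{kinetic terms with }\ell=0&K&0&1\\
\hat H_2\hat L\hat\nu^c\,,\ \hat L\hat L\hat e^c\,,\ \hat L\hat Q\hat d^c&W&1&\varepsilon\\
\hat H_1^\dagger\hat L&K&1&\varepsilon
\end{array}
\end{equation}
These are all the renormalizable observable operators with $B=0$. The
non-renormalizable ones are suppressed at low energies by $m/M\sim\varepsilon^3$ at
least. The soft terms follow from the dependence of the same coefficients on the
moduli, and therefore carry the same powers of $\varepsilon$. This proves the
result for terms present in the original Lagrangian.

Of course, in a model with singlets the real danger comes from loops. The power
divergences of supergravity produce local terms such as $M\hat\nu^c$ in $K$
\cite{BPR}. With a regulator that respects local supersymmetry and $G$, these terms
obey (\ref{rule}) and merely redefine the coefficients in (\ref{table}). We can
thus use a mass-independent scheme. What remains to be checked is the exchange of
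hidden particles, since it can give powers of $1/\Lambda$ instead of $1/M$.

Let us call a vertex of order $p$ if its coefficient is $1/M^p$. A vertex with $D$
superfields has $p=D-2$ in $K$ and $p=D-3$ in $W$. Since $D\equiv N+a$ modulo 2, we
obtain from (\ref{rule})
\begin{equation}\label{parity}
\tau\equiv N\ \ ({\rm mod}\ 3)\,,\qquad p\equiv\tau+\ell\ \ ({\rm mod}\ 2)\,.
\end{equation}
A vertex that violates the $Z_3$ therefore has $|\tau|\geq5$. We claim that it has
$p\geq3$, and $p\geq4$ if $\ell$ is odd.\footnote{Superspace derivatives do not
change this counting. At orders one and two, those acting on matter fields can be
removed by field redefinitions, and Lorentz invariance preserves (\ref{parity}) at
any order. Acting on the moduli they give factors $m/M$ with the charges of
$\chi^3$ or $\chi^{\dagger3}$, and are counted as such.}
Suppose that $p\leq2$. In $W$ we would need $T\geq8$ with at most five fields. Three
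of them must then be $\hat e^c$, and the other two cannot cancel the hypercharge. In
$K$ we would need, up to conjugation, $T\geq5$ with at most four fields. If two or
more are $\hat e^c$, the hypercharge can only be cancelled by two
$\hat e^{c\dagger}$, giving $T=0$. If only one is $\hat e^c$, the other three have
weight 1, so that $\ell=-1$ and (\ref{rule}) gives $a=2$. This leaves $\hat e^c$ with
a single observable field of weight 1, which is not gauge invariant. Hence
$p\geq3$. Finally, for $p=3$ and odd $\ell$, eq.~(\ref{parity}) requires $\tau$ to be
even, so that $|\tau|\geq10$. This is impossible with six fields in $W$, and in $K$
it requires five $\hat e^c$, which again is not gauge invariant. Note also that the
vertices with $p=1$ have $\tau=0$, and therefore odd $\ell$.

At order zero the two sectors are decoupled. By dimensional analysis, a
contribution of total order $P\geq1$ to an operator with $D$ observable fields has
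a coefficient $\Lambda^{2-D}\varepsilon^P$ in $K$, or $\Lambda^{3-D}\varepsilon^P$ in
$W$, up to logarithms. Each insertion of supersymmetry breaking in a heavy line
costs a further factor $m/\Lambda\sim\varepsilon^2$. There are four cases.
\begin{enumerate}
\item[(i)] For $D\geq3$ in $K$ or $D\geq4$ in $W$, the relative effect at low
energies is at most $(m/\Lambda)\,\varepsilon^P\lesssim\varepsilon^3$.
\item[(ii)] For $D\leq3$ in $W$, holomorphy makes the coefficient proportional to
$\chi^{P+3-D}/M^P$. It then obeys (\ref{rule}), and is covered by (\ref{table}).
\item[(iii)] For $D=2$ in $K$ the coefficient is $\varepsilon^P$, with $P\geq3$ if the
$Z_3$ is violated.
\item[(iv)] For the tadpole $\hat\nu^c$ in $K$, the relative effect is
$\Lambda\varepsilon^P/m\sim\varepsilon^{P-2}$, with $P\geq3$. This is at most
$\varepsilon^3$ if there is an insertion of supersymmetry breaking, or if a modulus or
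supergravity line, which costs $1/M^2$, is exchanged. Otherwise we have to exclude
$P\leq4$. With a single non-renormalizable vertex the hidden fields enter only
through a condensate, and (\ref{table}) gives $P\geq5$. With more than one, $P\leq4$
means a $Z_3$-violating vertex of order three together with a vertex of order one.
The latter has odd $\ell$, and so has the former, because the tadpole has $\ell=0$.
We have just seen that no such vertex exists.
\end{enumerate}
Loops at the soft scale respect the approximate $Z_3$ and lepton number of the
effective theory, and cannot change the powers of $\varepsilon$. This completes the
proof. It is worth emphasizing that the bare $\mu$ term is of order
$m^2/M\sim10^{-3}$ eV, so that the Higgsino mass does come from the sneutrino VEVs.

Let us now turn to the domain walls. For $\varepsilon=0$ the scalar potential is that
of the $\mu\nu$SSM in the limit $Y_\nu\to0$, which has realistic minima with
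$\nu^c_i\neq0$ \cite{vacua}. A minimum with positive squared masses persists for
small $\varepsilon$. It comes in three copies related by the $Z_3$, whose energies are
\begin{equation}\label{bias}
V_j=V_0+2\,|\Delta|\cos\left(\arg\Delta+\frac{2\pi j}{3}\right),\qquad j=0,1,2\,,
\end{equation}
to first order in the $Z_3$ violation. Here $\Delta$ is the value, in the copy $j=0$,
of the terms in the potential with $Z_3$ charge one. The second row of (\ref{table})
contributes $t^i\nu^c_i$ to it, with arbitrary complex $t^i$ of order
$\varepsilon^3m^3$. Thus $|\Delta|\sim m^5/M$, and the three energies are different
unless $\arg\Delta$ is a multiple of $\pi/3$.

Walls with tension $\sigma\sim m^3$ collapse at a time $t_c\sim\sigma/|\Delta|$,
provided that this is earlier than the time $t_d\sim M^2/\sigma$ at which they would
dominate the Universe \cite{Vilenkin,ASW}. For $m=1$ TeV these standard estimates give
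\begin{equation}\label{times}
t_c\sim\frac{M}{m^2}\sim10^{-12}\ {\rm s}\,,\qquad
t_d\sim\frac{M^2}{m^3}\sim10^{3}\text{--}10^{4}\ {\rm s}\,.
\end{equation}
The walls therefore disappear long before nucleosynthesis, with some twelve orders of
magnitude to spare. The obstruction of ref.~\cite{ASW} is avoided because our bias has
the size of a dimension-five operator, but is proportional to the breaking of the $R$
symmetry. If the Green--Schwarz axion is light the conclusion is the same, since the
mass $|\Delta|^{1/2}/M$ that it receives from (\ref{bias}) is much smaller than
$1/t_c$, and it stays frozen during the collapse. As in any model with a discrete $R$
symmetry \cite{DTY}, the breaking of $G$ itself, at $\Lambda\sim2\times10^{13}$ GeV,
must take place before the end of inflation and not be undone by reheating.

One may ask whether another symmetry could do the same job. Consider any finite group,
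acting by family-independent phases, that allows $Y_{u,d,e}$, $\lambda$ and $\kappa$.
It may or may not allow $Y_\nu$. If an element multiplies $\hat\nu^c$ by $e^{i\gamma}$,
the last two couplings imply that it multiplies $W$ by $e^{3i\gamma}$ and
$\hat H_1\hat H_2$ by $e^{2i\gamma}$. Because of the Yukawa couplings, it is then a
rotation of all the observable superfields by $e^{i\gamma}$ and of $\theta$ by
$e^{3i\gamma/2}$, times hypercharge, baryon and lepton number rotations. The phases
$e^{i\gamma}$ form a cyclic group, of order $n$ say, and only this group acts on the terms
that conserve $B$ and $\ell$. We call the breaking minimal if these terms feel it only
through integer powers of $w=\langle W\rangle/M^3$, with $|w|=m/M$, as in the counting
of ref.~\cite{Lee}. This much breaking is unavoidable, and our model is of this kind
with $w\sim\chi^3/M^3$.

Let $|w|^q$ be the relative size of the largest such term that violates the $Z_3$. In
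order to recover (\ref{W}) we need $q>0$. On the other hand, $t_c/t_d\sim|w|^{2-q}$, so
that the walls collapse before they dominate only for $q<2$. \emph{We will now show that,
for minimal breaking, these two requirements and the anomaly conditions (\ref{GS}) imply
$n=5$.}

Take a term with $D$ observable fields and $k$ factors of $w$, where $k<0$ stands for
$w^\dagger$. In $W$ it has $k\geq0$, $q=D+k-3$ and $\tau=N+3k-3$. In $K$ it has
$q=D+|k|-2$ and $\tau=N+3k$. It is allowed if and only if $n$ divides $\tau$. Up to
conjugation, the complete list with $N\not\equiv0$ (mod 3) and $q\leq1$ is
\begin{equation}\label{list}
\begin{array}{c|c|c|c|c|c}
\text{in}&D&N&k&q&\tau\\ \hline
W&1&1&0,\ 1,\ 2,\ 3&-2,\ -1,\ 0,\ 1&-2,\ 1,\ 4,\ 7\\
W&2&2&0,\ 1,\ 2&-1,\ 0,\ 1&-1,\ 2,\ 5\\
W&4&4&0&1&1\\
K&1&1&0,\ 1,\ -1,\ 2,\ -2&-1,\ 0,\ 0,\ 1,\ 1&1,\ 4,\ -2,\ 7,\ -5\\
K&2&2&0,\ 1,\ -1&0,\ 1,\ 1&2,\ 5,\ -1\\
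K&3&1&0&1&1
\end{array}
\end{equation}
where the third row includes $\hat\nu^cW^\alpha W_\alpha$. Every row can be realized
with $\hat\nu^c$ alone. The terms with $q\leq0$ have $|\tau|=1,2,4$, and the only new
values at $q=1$ are $|\tau|=5,7$. Hence $q\leq0$ for $n=1,2,4$, and $q=1$ for $n=5,7$.
For any other $n$, either $q\geq2$ or the $Z_3$ is exact. The case $n=2$ is $Z_4^R$,
which allows $\mu\sim m$ as in ref.~\cite{GM}, and $n=4$ is $Z_8^R$, which allows
$m^2\hat\nu^c$ in $W$.

To decide between 5 and 7 we use the anomalies, now written as angles. The gauginos are
rotated by $3\gamma/2$, and the chiral fermions by $-\gamma/2$ plus the hypercharge, baryon
and lepton number rotations. The first of these is anomaly free. Calling $\xi$ the sum of
the angles of the other two,
\begin{equation}
a_3=3\gamma\,,\qquad a_2=-\gamma+3\xi\,,\qquad a_Y=-198\gamma-54\xi\,.
\end{equation}
Eq.~(\ref{GS}) requires the combination
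\begin{equation}
a_Y+18\,a_2-48\,a_3=-360\,\gamma
\end{equation}
to vanish modulo $2\pi$. This holds for $\gamma=2\pi/5$ and fails for $\gamma=2\pi/7$, as
we wanted to show. The same condition is obtained if the anomalies are cancelled by heavy
complete $SU(5)$ multiplets instead of an axion.

Finally, we have to discuss the neutrino masses. The terms linear in the left-handed
sneutrinos are of order $\varepsilon$, and so are their VEVs. By a rotation of order
$\varepsilon$ between $\hat H_1$ and $\hat L_i$, which preserves the pattern (\ref{LV}), we
can go to the basis where these VEVs vanish. Any $Y_\nu$ of order $\varepsilon$ can occur in
this basis, because the three sneutrino minimization conditions can be solved for the soft
$H_1$--$\tilde L_i$ masses, giving values of order $\varepsilon m^2$. We take the Higgs VEVs
$v_1$ and $v_2$ to be real and non-zero. The mass matrix of the heavy neutral fermions, in the
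order (bino and wino, $\tilde H_1^0$, $\tilde H_2^0$, right-handed neutrinos), and their
mixing $EY_\nu^T$ with the left-handed neutrinos, are given by
\begin{equation}\label{matrix}
\mathcal M=\begin{pmatrix}
M_g&v_1z&-v_2z&0\\
v_1z^T&0&-\mu&-v_2\lambda^T\\
-v_2z^T&-\mu&0&-v_1\lambda^T\\
0&-v_2\lambda&-v_1\lambda&M_R
\end{pmatrix},\qquad
E=\begin{pmatrix}0\\0\\ \nu^{cT}\\ v_2\,\mathbf 1_3\end{pmatrix},
\end{equation}
where $M_g={\rm diag}(M_1,M_2)$, $z^T=(-g_1,g_2)/\sqrt2$ and
$M_R^{ij}=2\kappa^{ijk}\nu^c_k$. At tree level, and to leading order in $\varepsilon$,
\begin{equation}\label{seesaw}
m_\nu=-Y_\nu\,C\,Y_\nu^T\,,\qquad C=E^T\mathcal M^{-1}E\,.
\end{equation}
The entries of $C$ are of order $v^2/m$, with $v=174$ GeV. Using
$Y_\nu=\varepsilon c_\nu$ and (\ref{eps}) we obtain
\begin{equation}\label{mnu}
m_\nu\sim c_\nu^2\,\frac{v^2}{(mM^2)^{1/3}}\simeq
2\,c_\nu^2\left(\frac{1\ {\rm TeV}}{m}\right)^{1/3}{\rm eV}\,.
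\end{equation}
The atmospheric scale, $0.05$ eV, corresponds to $c_\nu\simeq0.2$. The Dirac masses are then
about $2\times10^{-4}$ GeV, which is the size that had to be put in by hand in
ref.~\cite{munu}. Loop corrections are also of order $\varepsilon^2$, and do not alter this
estimate.

The symmetry is also compatible with any pattern of masses and mixings, in line with the fits
of refs.~\cite{fits}. To see this, let us show that $C$ is invertible whenever $\mathcal M$ is,
provided that
\begin{equation}\label{generic}
g_2^2M_1+g_1^2M_2\neq0\,,\qquad
\mu v_1v_2+\kappa^{ijk}\nu^c_i\nu^c_j\nu^c_k\neq0\,.
\end{equation}
Suppose that $Cu=0$, and write $x=\mathcal M^{-1}Eu=(x_g,x_1,x_2,x_R)$. From $E^Tx=0$ we have
$(x_2,x_R)=s\,(v_2,-\nu^c)$ for some number $s$. The $\tilde H_1^0$ row of
$\mathcal Mx=Eu$ then gives $z^Tx_g=0$, that is $x_g=b\,(g_2,g_1)$. Contracting the gaugino rows
with $(g_2,g_1)$, and the last four rows with $(v_2,-\nu^c)$, we find
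\begin{equation}
b\left(g_2^2M_1+g_1^2M_2\right)=0\,,\qquad
2s\left(\mu v_1v_2+\kappa^{ijk}\nu^c_i\nu^c_j\nu^c_k\right)=0\,.
\end{equation}
Hence $b=s=0$, and the gaugino rows reduce to $v_1x_1z=0$. Therefore $x=0$ and $u=0$. We can now
proceed as in ref.~\cite{CI}. Writing $-C=SS^T$, and any prescribed complex symmetric matrix as
$m_\nu=RR^T$, the choice $Y_\nu=RS^{-1}$ solves (\ref{seesaw}).

In summary, one discrete group, broken at the scale fixed by the gravitino mass, accounts for the
superpotential of the $\mu\nu$SSM, the stability of the proton, the absence of domain walls and the
scale of neutrino masses. Several issues lie outside this work. We have assumed, rather than
constructed, a sector that stabilizes the moduli and breaks supersymmetry. The group $G$ does not
commute with $SU(5)$, and being family independent it neither predicts the mixing angles nor
constrains the flavour structure of the soft terms. Our uniqueness argument does not cover
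family-dependent symmetries or non-minimal breaking. It would be interesting to study these
possibilities, and to look for the charges (\ref{charges}) in string constructions.

\end{document}
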